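\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Brauer classes of order prime to the index]{A transfer argument for Brauer classes of order prime to the index of a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
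Let $X\to Z$ be a fibration over a number field whose generic fiber has index $d$. Nakahara proved that Brauer classes of order prime to $d$ add nothing to the Brauer--Manin obstruction to the Hasse principle on $X$, provided that $Z$ satisfies weak approximation and that the fibers have his property (ZC) or are torsors under abelian varieties. We give shorter proofs of both cases by transferring Brauer classes from $X$ to $Z$. The argument never passes to a fiber over a rational point, and it extends to an arbitrary base.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ with ring of adeles $\A$, and a smooth projective geometrically integral $k$-variety $X$. The Brauer group $\Br(X)=\HH^2_{\text{\'et}}(X,\Gm)$ is a torsion group. Manin's pairing \cite{manin}
$$\langle P,\calA\rangle=\sum_v\inv_v\calA(P_v),\qquad P=\{P_v\}\in X(\A),\quad \calA\in\Br(X),$$
attaches to each subset $H\subset\Br(X)$ the set $X(\A)^H$ of adelic points orthogonal to $H$. This set is closed and contains $X(k)$. For $d\geq1$, a torsion abelian group $G$ splits as $G[d^\infty]\oplus G[d^\perp]$, where the first summand consists of the elements killed by a power of $d$ and the second of the elements of order prime to $d$.

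\begin{question}
For which $X$ and $d$ does every subgroup $B\subset\Br(X)$ satisfy
\begin{equation}\label{goal}
X(\A)^B\neq\emptyset\implies X(\A)^{B+\Br(X)[d^\perp]}\neq\emptyset\,?
\end{equation}
\end{question}

For $B=0$ and $d=2$, the implication was proved by Ieronymou and Skorobogatov for diagonal quartic surfaces over $\mathbb{Q}$ \cite{is}, and by Skorobogatov and Zarhin for Kummer varieties \cite{sz}. Creutz and Viray proved it for all $B$ when $X$ is a torsor of period dividing $d$ under an abelian variety \cite[Theorem 1.2]{cv}, and Skorobogatov's appendix to their paper treats all $B$ for Kummer varieties. Nakahara \cite{nak} then established \eqref{goal} for two kinds of fibrations. The purpose of this note is to simplify the proofs of his two theorems.

\subsection{Main results}
Following \cite{nak}, a smooth projective variety $Y$ over a number field has \emph{property} (ZC) if, whenever $K$ is an extension of the ground field and $P\in Y(K)$, each class of degree zero in $\CH_0(Y_K)$ equals $(R)-(P)$ for some $R\in Y(K)$. Curves of genus one, quadrics and Severi--Brauer varieties are examples.

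Throughout, $\pi\colon X\to Z$ is a dominant morphism of smooth projective geometrically integral $k$-varieties. Consider the condition
\begin{equation}\label{base}
Z(\A)^{\Br(Z)}=Z(\A).
\end{equation}
It holds if $Z$ satisfies weak approximation, because the left side is closed and contains $Z(k)$. The next two statements therefore contain Theorems 1.4 and 1.5 of \cite{nak}, respectively.

\begin{thm}\label{main}
Assume \eqref{base}. Suppose that the generic fiber of $\pi$ has a zero-cycle of degree $d\geq1$, and that the fibers over the closed points of a dense open set $Z_0\subset Z$ have property (ZC). Then \eqref{goal} holds for every subgroup $B\subset\Br(X)$.
\end{thm}

\begin{thm}\label{main2}
Assume \eqref{base}. Suppose that the generic fiber $Y$ of $\pi$ is a torsor under an abelian variety $A/k(Z)$, and that $d\geq 1$ kills its class in $\HH^1(k(Z),A)$. Then \eqref{goal} holds for every subgroup $B\subset\Br(X)$.
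\end{thm}

The proofs in \cite{nak}, which are the only earlier ones we know, use the fibration method. An integral model singles out a finite set of places. Local sections of $\pi$ and weak approximation bring the local points at these places into one fiber over a rational point. The points are modified there, and reciprocity on that fiber finishes the argument.

We omit the model, the set of places, the local sections and the rational fiber. Each local point is modified inside its own fiber, by the same rule at every place. The resulting error term is the value of a class in $\Br(Z)$ (Lemma \ref{transfer}), so it sums to zero by \eqref{base}. Theorem \ref{main} then comes down to the single identity \eqref{identity}. The one added ingredient is the usual action of a correspondence on Brauer groups.

For Theorem \ref{main2} there is a second saving. The proof in \cite{nak} depends on \cite[Lemmas 4.6 and A.2]{cv}, which make a Brauer class constant on a covering of the torsor through an analysis of its geometric Brauer, N\'eron--Severi and Picard groups (see also the variant \cite[Lemma 13]{creutz}). In their place we use only that translations are homotopic to the identity (Lemma \ref{translate}).

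The rules for modifying the points are not new. The one in \S\ref{sec:zc} is Nakahara's, and the one in \S\ref{sec:av} is the twisted multiplication map used by Creutz and Viray. Both papers also reduce to finitely many classes by compactness. Lemma \ref{translate} is an easy relative of Hoobler's theorem of the cube for Brauer groups \cite{hoobler}, which we do not use.

\subsection{Applications}
Nakahara's results on del Pezzo surfaces of degree 2 and on diagonal quartics follow from Theorem \ref{main} as in \cite[\S4]{nak}. Since our proofs need no rational point of $Z$, they also show that over an arbitrary base the only relevant classes of order prime to $d$ are those of the base.

\begin{cor}\label{anybase}
Keep the hypotheses of Theorem \ref{main} or of Theorem \ref{main2}, except for \eqref{base}. Then for every subgroup $B\subset\Br(X)$,
$$X(\A)^{B+\pi^*(\Br(Z)[d^\perp])}\neq\emptyset\iff X(\A)^{B+\Br(X)[d^\perp]}\neq\emptyset.$$
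\end{cor}

\section{Proof of Theorem \ref{main}}\label{sec:zc}

We use four textbook facts about Brauer groups.
\begin{enumerate}
\item[(a)] Evaluation of $\calA\in\Br(X)$ is locally constant on $X(k_v)$, and $X(\A)^{\calA}$ is closed in the compact space $X(\A)=\prod_vX(k_v)$ \cite[\S\S10.5, 13.3]{cts}.
\item[(b)] For a field $K\supset k$, sending a closed point $Q\in X_K$ to $\cores_{K(Q)/K}\calA(Q)$ defines a homomorphism $\calA\colon\CH_0(X_K)\to\Br(K)$ \cite[\S6.4]{cts}.
\item[(c)] A finite locally free morphism $E\to V$ of constant rank has a corestriction map $\Br(E)\to\Br(V)$, which commutes with base change. For a finite \'etale scheme over a field, it is the sum of the corestrictions from the residue fields \cite[\S3.8]{cts}.
\item[(d)] (Purity.) If $V\subset Z$ is open with complement of codimension at least 2, then $\Br(V)=\Br(Z)$ \cite[\S3.7]{cts}.
\end{enumerate}

Let $M=\sum_in_i(Q_i)$ be a zero-cycle on the generic fiber of $\pi$, and let $E_i\subset X$ be the closure of $Q_i$, with its reduced structure. Let $U\subset Z$ be a dense open set over which every $E_i$ is finite \'etale. For a field $K\supset k$ and $z\in U(K)$, put $M_z=\sum_in_i[(E_i)_z]$. This is a zero-cycle of degree $\deg M$ on the fiber $X_z\subset X_K$.

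\begin{lem}\label{transfer}
There is a homomorphism $\tau\colon\Br(X)\to\Br(Z)$ such that $\calA(M_z)=(\tau\calA)(z)$ for all $\calA\in\Br(X)$, all $K\supset k$ and all $z\in U(K)$.
\end{lem}

\begin{proof}
The local ring of $Z$ at a point of codimension 1 is a discrete valuation ring. Over this ring $E_i$ is flat, being integral and dominant. As it is generically finite and proper, it is then finite. Hence all the $E_i$ are finite and flat over an open set $V\supset U$ whose complement has codimension at least 2. Using (c) and (d), define
$$\tau\calA=\sum_in_i\cores_{(E_i)_V/V}\big(\calA|_{(E_i)_V}\big)\in\Br(V)=\Br(Z).$$
The formula follows from (c), by base change along $z$.
\end{proof}

Call a point of $X(k_v)$ \emph{good} if it lies over a closed point of $U$, and call an adelic point good if all its components are. Good points are dense in $X(k_v)$. Indeed, since $X$ is smooth and irreducible, $\pi^{-1}(U)(k_v)$ is dense, and \'etale coordinates defined over $k$ identify it locally with an open subset of $k_v^{\dim X}$. The points with coordinates in $k$ are dense there, and they are algebraic over $k$, hence good. By (a), if $H\subset\Br(X)$ is finite and $X(\A)^H$ is nonempty, then $X(\A)^H$ contains a good point.

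\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ of degree $d$ and $U\subset Z_0$. By compactness, it is enough to find an adelic point orthogonal to a given finite set $H\subset B\cup\Br(X)[d^\perp]$. Choose a good point $P\in X(\A)^{H\cap B}$ and an integer $t$ such that $1-td$ kills $H\setminus B$. For every $v$, property (ZC) gives a $k_v$-point $R_v$ in the fiber through $P_v$ with
$$(R_v)-(P_v)=t\big(M_{\pi(P_v)}-d(P_v)\big)\quad\text{in }\CH_0(X_{\pi(P_v)}).$$
Put $R=\{R_v\}$. By (b) and Lemma \ref{transfer}, every $\calA\in\Br(X)$ satisfies
\begin{equation}\label{identity}
\langle R,\calA\rangle=(1-td)\langle P,\calA\rangle+t\langle\pi(P),\tau\calA\rangle.
\end{equation}
For $\calA\in H$, the first term on the right vanishes by the choice of $P$ and $t$, and the second by \eqref{base}. Thus $R\in X(\A)^H$.
\end{proof}

\begin{rmk}
When $Z$ satisfies weak approximation, purity is only a convenience. Without it one still has $\tau\calA\in\Br(U)$. This class vanishes on $U(k_v)$ for almost all $v$, because $\calA$ vanishes on $\CH_0(X_{k_v})$ for almost all $v$. So $\sum_v\inv_v(\tau\calA)(z_v)$ is a locally constant function on $\prod_vU(k_v)$. It is zero on the dense subset $U(k)$, hence everywhere.
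\end{rmk}

\section{Proof of Theorem \ref{main2}}\label{sec:av}

The group law now takes the place of (ZC), and the following lemma takes the place of invariance under rational equivalence. We write torsor actions additively.

\begin{lem}\label{translate}
Let $F$ be a torsor under an abelian variety $A$ over a local field $K$ of characteristic zero, and let $\calA\in\Br(F)$ be killed by $n\geq 1$. Then $\calA(P+n^2x)=\calA(P)$ for all $P\in F(K)$ and $x\in A(K)$.
\end{lem}

\begin{proof}
Let $\sigma\colon F\to F$ be translation by $x$, and choose a field isomorphism $\overline K\simeq\CC$. As $A(\CC)$ is path connected, $\sigma$ is homotopic to the identity on $F(\CC)$. By comparison with singular cohomology, it acts trivially on the \'etale cohomology groups $\HH^j(F_{\overline K},\mu_n)$. The Hochschild--Serre spectral sequence
$$\HH^i\big(K,\HH^j(F_{\overline K},\mu_n)\big)\Longrightarrow\HH^{i+j}(F,\mu_n)$$
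thus filters $\HH^2(F,\mu_n)$ with three graded pieces on which $\sigma$ acts trivially. On this group $N=\sigma^*-1$ therefore satisfies $N^3=0$. Since $n$ divides $\binom{n^2}{2}$,
$$(\sigma^*)^{n^2}=1+n^2N+\tbinom{n^2}{2}N^2=1.$$
By the Kummer sequence, $\calA$ comes from $\HH^2(F,\mu_n)$, so it is invariant under $\sigma^{n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $g=\dim A$. The quotient $Y/A[d]$ is an $A$-torsor of class $d[Y]=0$, so there is a morphism $\psi\colon Y\to A$ with $\psi(y+x)=\psi(y)+dx$. Its fiber $M=\psi^{-1}(0)$ is a torsor under $A[d]$. We view $M$ as a zero-cycle of degree $d^{2g}$ and take $U$ and $\tau$ as in \S\ref{sec:zc}. Shrink $U$ so that $A$ extends to an abelian scheme over $U$, and the torsor structure and $\psi$ extend to $\pi^{-1}(U)$. Then $\psi^{-1}(0)$ is finite \'etale over $U$, and $M_z$ is the sum of the closed points of $X_z$ at which $\psi$ vanishes.

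Since $B+\Br(X)[d^\perp]=B[d^\infty]+\Br(X)[d^\perp]$, it is enough by compactness to find an adelic point orthogonal to given finite sets $H_1\subset B[d^\infty]$ and $H_2\subset\Br(X)[d^\perp]$. Let $a$ be a power of $d$ that kills $H_1$, and let $b\geq1$ be prime to $d$ and kill $H_2$. Choose an integer $t$ with
\begin{equation}\label{crt}
a^2\mid t\qquad\text{and}\qquad b^2\mid 1-td.
\end{equation}
Take a good point $P\in X(\A)^{H_1}$, and define $R=\{R_v\}$ by
$$R_v=P_v-t\psi(P_v)\in X_{\pi(P_v)}(k_v).$$

If $\calA\in H_1$, then $\calA(R_v)=\calA(P_v)$ by Lemma \ref{translate}, so $\langle R,\calA\rangle=0$.

Let $\calA\in H_2$. If $Q$ is a point of $M_{\pi(P_v)}$ with residue field $L$, then over $L$ we have $\psi(P_v)=d(P_v-Q)$, and hence
$$R_v=Q+(1-td)(P_v-Q).$$
Lemma \ref{translate} gives $\res_{L/k_v}\calA(R_v)=\calA(Q)$. Corestricting to $k_v$ and summing over $Q$, we get $d^{2g}\calA(R_v)=\calA(M_{\pi(P_v)})$. By Lemma \ref{transfer},
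\begin{equation}\label{identity2}
d^{2g}\langle R,\calA\rangle=\langle\pi(P),\tau\calA\rangle,
\end{equation}
and the right side is zero by \eqref{base}. As $b$ also kills $\langle R,\calA\rangle$, it follows that $\langle R,\calA\rangle=0$.
\end{proof}

\section{Applications}

Condition \eqref{base} served only to make $\langle\pi(P),\tau\calA\rangle=\langle P,\pi^*\tau\calA\rangle$ vanish. Over a general base we arrange this through the choice of $P$.

\begin{proof}[Proof of Corollary \ref{anybase}]
The implication from right to left is clear. For the converse, take $H_1$, $H_2$ and $t$ as in \eqref{crt}. Since $\tau$ is a homomorphism, $\tau(H_2)\subset\Br(Z)[d^\perp]$. The hypothesis therefore provides a good point $P$ orthogonal to $H_1\cup\pi^*\tau(H_2)$. Define $R$ from $P$ and $t$ as before.

In the (ZC) case both terms on the right of \eqref{identity} vanish. For $\calA\in H_1$ we have $\langle P,\calA\rangle=0$ and $t\calA=0$, while for $\calA\in H_2$ we have $(1-td)\calA=0$ and $\langle\pi(P),\tau\calA\rangle=0$. In the torsor case the right side of \eqref{identity2} vanishes for $\calA\in H_2$, and the rest of the proof is unchanged. In both cases $R$ is orthogonal to $H_1\cup H_2$, and compactness concludes.
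\end{proof}

\begin{example}
Suppose that the cokernel of $\Br(k)\to\Br(Z)$ is killed by a power of $d$. Then every class in $\Br(Z)[d^\perp]$ is constant, hence orthogonal to all adelic points. By Corollary \ref{anybase}, the implication \eqref{goal} holds for both kinds of fibrations over $Z$, whether or not $Z$ satisfies weak approximation.
\end{example}

\end{document}
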